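\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pbm}[thm]{Problem}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\title{When can a set-valued map be iterated forever?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a closed subset of a compact connected space $X$. Consider a set-valued map of degree one which has the identity as a branch outside $C$, and suppose that the points near $\partial C$ can move back into $C$ along connected sets.

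Is there an orbit which never comes to rest?

We prove that there is, with no topological assumption on $C$, although every periodic orbit may be constant. As a consequence we give a positive answer to the topological question raised by R.\ S.\ Simon in 2012 in connection with quitting games. The answer is stronger than requested: $C$ need not be contractible or polyhedral, and the variation of the orbit grows linearly. Examples show the role of each assumption.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 37B99, 54C60, 55M25, 91A15.

\medskip
\noindent{\bf Key words:} Discrete Viability Theory, closed relations, weighted maps, infinite orbits, quitting games.
\end{abstract}

\section{Introduction}

Let $C$ be a closed subset of a topological space $X$, and suppose that every point of $C$ has one or more successors in $X$. An orbit which leaves $C$ may come to an end, and one would like a condition near $\partial C$ which keeps at least one orbit going.

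\textsc{M.\ Gobbino} and \textsc{R.\ S.\ Simon}~\cite{GS} began the study of this problem, which they named Discrete Viability Theory (DVT). They showed that a continuous function with $f(\partial C)\subseteq C$ can be iterated four times when $X$ and $C$ are connected, and five times under further assumptions. They also found a planar example, homotopic to the identity, which stops after six. Their main open question asks for hypotheses which yield an infinite orbit without forcing a fixed point or the inclusion $f(C)\subseteq C$. Here we find such hypotheses for set-valued maps, which is the case that motivated their work.

Three areas are close to this question.
\begin{itemize}
\item \emph{Viability Theory}. The classical theorems~\cite{aubin} keep a trajectory inside a set by a tangency condition. Their versions for systems with flows and jumps~\cite{hybrid} ask that from every point of the set one can either flow inside it or jump into it. In our setting most points of $C$ may have all their successors outside $C$, and the viable subset is the unknown.

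\item \emph{Fixed point theory}. Set-valued maps whose values carry multiplicities go back to \textsc{G.\ Darbo}~\cite{darbo}; see~\cite{CP} for later developments. We borrow this notion, and the action of such maps on homology. The associated fixed point theorems do not help, because our maps have many trivial fixed points and may have no other periodic points.

\item \emph{Game Theory}. \textsc{E.\ Solan} and \textsc{N.\ Vieille}~\cite{SV} and Simon~\cite{simon07} related the approximate equilibria of quitting games to orbits of a set-valued map. These orbits were constructed for particular classes of payoffs \cite{SV,simon07,AKRS}. Other existence results enrich the model, by public randomization~\cite{SS}, by a rich filtration~\cite{SST}, or by observable mixed actions~\cite{neyman}.
\end{itemize}

After a first conjecture in 2001~\cite{simon01}, Simon~\cite{simon12} isolated the following purely topological question, which we restate in our notation. For $G\subseteq\R^n\times\R^n$ we write $G(x):=\{y:(x,y)\in G\}$. An orbit is a sequence with $x_{k+1}\in G(x_k)$, and its variation is $\sum_k|x_{k+1}-x_k|$.

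\begin{pbm}\label{pbm:simon}
Let $C\subseteq\R^n$ be a contractible union of finitely many $n$-dimensional compact convex polytopes $C_i$, and let $G\subseteq\R^n\times\R^n$ be compact. Assume that
\begin{itemize}
\item there is a continuous $H:C\to G$ with $H(x)=(x,x)$ for every $x\in\partial C$;
\item if $(x,x)\in H(C)$, then $x\in\partial C$;
\item there is $\omega>0$ such that, whenever $\dist(x,\partial C\cap C_i)\leq\omega$, the set $G(x)$ contains a segment from $x$ to a point $y$ with $|x-y|\geq\omega$ and $\dist(y,C_i)\leq\dist(x,C_i)$.
\end{itemize}

Does $G$ have an orbit with unbounded variation?
\end{pbm}

In~\cite{simon12} the map $H$ is the end of a homotopy which starts from the graph of the identity and fixes the boundary. There are also further conditions on the short steps of $G$, and an ``extended'' orbit, which may restart from limit points, is accepted as a solution. Both differences can only make a positive answer easier. We know of no published answer.

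We prove that the answer is yes (Corollary~\ref{cor:simon}). The set $C$ can be any nonempty compact set, the segments can be any connected sets, and steps of a definite length occur with bounded gaps (Theorem~\ref{thm:euclid}). All this follows from Theorem~\ref{thm:main}, which holds in every compact connected Hausdorff space.

The main difficulty is that $H(C)$ may fold over the complement of $C$, so that the branch which starts at $\partial C$ need not lie over $C$ at all. Let us describe informally how we get around this. Extend $H(C)$ by the identity outside $C$, and imagine a Morse function $P$ which decreases along every nontrivial step. As $t$ increases, components of $\{P<t\}$ are born at local minima and merge at saddles. Each merging kills the younger minimum, according to the ``elder rule'' of persistent homology~\cite{EH}. Our map acts on the Morse complex by a triangular matrix, with diagonal entries $1$ outside $C$ and $0$ inside. Hence a saddle and the minimum it kills lie on the same side of $\partial C$. Moreover, the boundary condition prevents a component from reaching $C$ from outside, except by merging. By induction, every component which meets $C$ has its lowest point in $C$. This is absurd for large $t$, because from every point of $C$ one can go lower.

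This is only a heuristic, since the absence of the required orbit does not provide such a function. The proof replaces it by linear algebra modulo $2$, in the spirit of Fitting's decomposition, and uses no regularity or approximation.

Section~\ref{sec:statements} contains the results and Section~\ref{sec:proofs} their proofs. Section~\ref{sec:examples} tests the assumptions on examples. In Section~\ref{sec:games} we verify them directly for the maps which come from quitting games, and Section~\ref{sec:open} lists what remains open.

\section{Statements}\label{sec:statements}

In what follows $X$ is a compact Hausdorff space, $\Delta$ is the diagonal of $X\times X$, and ``clopen'' means closed and open.

As in~\cite{mcgehee}, we identify a set-valued map with its graph. A \emph{closed relation} is a closed set $F\subseteq X\times X$, or equivalently an upper semicontinuous map with compact, possibly empty, values. We write $F(A)$ for the union of the sets $F(x)$ with $x\in A$, and $FJ$ for the composition in which $J$ acts first. Images of closed sets are closed, and so are compositions of closed relations.

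\subsection{Weighted maps}

\begin{defn}
A \emph{charge} on a compact Hausdorff space $A$ is a function $c$ from the clopen subsets of $A$ to $\z_2$ which is additive on disjoint unions. Its \emph{mass} is $c(A)$. The charges on $A$ form a vector space $\M(A)$ over $\z_2$. For $x\in A$, the charge $\delta_x$ equals $1$ exactly on the clopen sets which contain $x$.
\end{defn}

The space $\M(A)$ is the zeroth \v{C}ech homology group of $A$ modulo $2$, but only the definition above will be used. If $A$ is connected and nonempty, it has exactly one charge of mass $1$.

\begin{defn}
A \emph{weighted map} on $X$ is a closed relation $f$, together with a charge $\mu_x\in\M(f(x))$ for every $x\in X$, with the two properties below. We write $\mu_x(K)$ for $\mu_x(f(x)\cap K)$ whenever $f(x)\cap K$ is clopen in $f(x)$.
\begin{itemize}
\item[(W1)] Every $\mu_x$ has mass $1$.
\item[(W2)] For every open $V\subseteq X$, the function $x\mapsto\mu_x(V)$ is locally constant on the open set $\{x:f(x)\cap\partial V=\emptyset\}$.
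\end{itemize}
\end{defn}

This is a version modulo $2$ of the weighted carriers of~\cite{CP}. There are two standard sources of examples.

\begin{prop}\label{prop:weights}
The following are weighted maps.
\begin{enumerate}
\item[(1)] Every closed relation with nonempty connected values.
\item[(2)] The relation $f(x):=\{u(x,z):h(x,z)=0\}$, where
\begin{itemize}
\item $\Omega\subseteq\R^m$ is a bounded open set, and $h:X\times\overline\Omega\to\R^m$ is continuous;
\item each $h(x,\cdot)$ has no zero on $\partial\Omega$ and has odd Brouwer degree;
\item $u$ is a continuous function from the zero set of $h$ to $X$.
\end{itemize}
Here $\mu_x(K)$ is the parity of the degree of $h(x,\cdot)$ in an isolating neighborhood of the set of zeros $z$ such that $u(x,z)\in K$.
\end{enumerate}
\end{prop}

\subsection{DVT for weighted maps}

Our data are a closed set $C\subseteq X$, a weighted map $f$, and two closed relations $F$ and $J$ such that
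\begin{equation}\label{eq:data}
\Delta\cup f\cup J\subseteq F.
\end{equation}
The pairs in $F$ are the admissible \emph{steps}. Those in $J$ are the steps we wish to count, and we call them \emph{jumps}. A typical choice is the set of steps of length at least some $\delta>0$.

\begin{defn}
A point $x$ \emph{slides back} if some connected subset of $F(x)$ contains both $x$ and a point of $C\cap J(x)$.
\end{defn}

We make three assumptions.
\begin{itemize}
\item[(Out)] If $x\notin C$, then $f(x)\subseteq\{x\}\cup J(x)$. If in addition $x\notin J(x)$, then $\mu_x(\{x\})=1$.
\item[(In)] If $x\in C$, then $f(x)\subseteq C\cup J(x)$.
\item[(Bdr)] If $x\in C$ and $f(x)\not\subseteq J(x)$, then $x$ slides back.
\end{itemize}

Thus outside $C$ the map $f$ consists of the identity, with odd multiplicity, and possibly of some jumps. Inside $C$ it consists of jumps, except at points which can slide back. Nothing is required of the place where the jumps of $f$ land.

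\begin{thm}\label{thm:main}
Let $X$ be a compact connected Hausdorff space, and let $C\subseteq X$ be closed and nonempty. Let $f$, $F$, $J$ be as in \eqref{eq:data}, and assume (Out), (In), and (Bdr).

Then there exist an infinite orbit of $F$ and an integer $L$ such that, among any $L$ consecutive steps of the orbit, at least one is a jump.
\end{thm}

We call the steps in $\Delta$ \emph{idle}. Idle steps which are not jumps can be deleted from the orbit without affecting the conclusion.

The first consequence concerns maps which are homotopic to the identity as in \cite[Problem 2.2]{GS}. In general only five iterations are guaranteed for such maps. This changes completely if boundary points may stop along the homotopy.

\begin{thm}\label{thm:homotopy}
Let $X$ and $C$ be as in Theorem~\ref{thm:main}. Let $g\subseteq C\times X$ be a closed relation such that $g(x)$ is nonempty and connected for every $x\in C$. Let $\Phi:\partial C\times[0,1]\to C$ be continuous, with $\Phi(x,0)=x$ and $\Phi(x,1)\in g(x)$.

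Then there is an infinite sequence in $C$ such that, for every $k$, either $x_{k+1}\in g(x_k)$, or $x_k\in\partial C$ and $x_{k+1}=\Phi(x_k,t)$ for some $t$. Steps of the first kind occur with bounded gaps.
\end{thm}

\subsection{The Euclidean case}

The next result uses weighted maps whose values need not be connected.

\begin{thm}\label{thm:euclid}
Let $C\subseteq\R^n$ be compact and nonempty, let $G\subseteq\R^n\times\R^n$ be compact, and let $\rho,\omega>0$. Assume the following.
\begin{itemize}
\item[(E1)] There is a continuous $H:C\to G$ with $H(x)=(x,x)$ for every $x\in\partial C$.
\item[(E2)] If $(x,x)\in H(C)$, then $\dist(x,\partial C)<\rho$.
\item[(E3)] If $\dist(x,\partial C)\leq\rho$, then some connected subset of $G(x)$ contains both $x$ and a point $y$ with $|x-y|\geq\omega$ and $\dist(y,C)\leq\rho$.
\end{itemize}

Then there exist $\delta>0$, an integer $L$, and an infinite orbit of $G$ such that, among any $L$ consecutive steps, at least one has length at least $\delta$.
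\end{thm}

\begin{cor}\label{cor:simon}
Problem~\ref{pbm:simon} has a positive answer, even if $C$ is not contractible. The variation of the orbit grows linearly with the number of steps.
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Topological lemmata}\label{sec:lemmata}

In this subsection we work under the assumptions of Theorem~\ref{thm:main}. If $x\in J(x)$ for some $x$, then a constant orbit proves the theorem. So we also assume that
\begin{equation}\label{eq:nofix}
J\cap\Delta=\emptyset.
\end{equation}

Then (Out) gives $x\in f(x)$ for every $x\notin C$. Since $f$ is closed, the same holds for $x\in\partial C$. By \eqref{eq:nofix} and (Bdr),
\begin{equation}\label{eq:bdr}
\text{every point of $\partial C$ slides back.}
\end{equation}

For $k\geq1$ let
$$J_k:=\bigcup_{i+j=k-1}F^jJF^i$$
be the closed relation ``$k$ steps, at least one of which is a jump''. From \eqref{eq:data} we have
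$$J_k\subseteq F^k,\qquad J_k\subseteq J_{k+1},\qquad FJ_k\subseteq J_{k+1},\qquad JF^k\subseteq J_{k+1}.$$

\begin{lem}\label{lem:compact}
If for some $k$ the sets $J_k^m(X)$ are nonempty for all $m$, then the conclusion of Theorem~\ref{thm:main} holds with $L=2k$.
\end{lem}

\begin{proof}
The sequences whose first $m$ steps belong to $J_k$ form a nonempty compact subset of $X^{\N}$. These subsets decrease with $m$, so $J_k$ has an infinite orbit. Expand each of its steps into $k$ steps of $F$ which include a jump.
\end{proof}

\paragraph{Carriers.}
Let $A\subseteq B$ be closed subsets of $X$. A charge $c\in\M(A)$ defines a charge $K\mapsto c(K\cap A)$ on $B$, with the same mass. We denote it again by $c$. This map need not be injective, so we always say in which space an equality holds.

We say that $c\in\M(A)$ is \emph{carried by} a closed set $E\subseteq X$ if $c(K)=0$ for every clopen subset $K$ of $A$ which is disjoint from $E$. This property persists when $A$ or $E$ is enlarged. It holds if and only if $c$ is the image of a charge on $A\cap E$. Indeed, the clopen subsets of $A$ form a vector space over $\z_2$ under symmetric difference, and $\M(A)$ is its dual. A functional which vanishes on the kernel of the linear map $K\mapsto K\cap E$ factors through this map.

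For a locally constant $\kappa:A\to\z_2$ we set $\langle c,\kappa\rangle:=c(\kappa^{-1}(1))$. This pairing is bilinear.

\paragraph{The operators $\varphi$ and $\psi$.}
Let $A$ and $B$ be closed sets with $F(A)\subseteq B$, and let $K$ be clopen in $B$. Choose an open $V\supseteq K$ whose closure misses $B\setminus K$. By (W2), the function $x\mapsto\mu_x(K)=\mu_x(V)$ is locally constant on $A$. We can therefore define linear maps $\varphi,\psi:\M(A)\to\M(B)$ by
$$(\varphi c)(K):=\langle c,\ x\mapsto\mu_x(K)\rangle,\qquad\qquad\psi c:=c+\varphi c.$$

We use the following properties without further comment.
\begin{itemize}
\item The map $\varphi$ preserves mass, and $\varphi\delta_x=\mu_x$.
\item Both maps commute with the maps induced by inclusions, and hence with each other. An equality in $\M(A)$ gives, after applying either map, an equality in $\M(F(A))$.
\item If $c\in\M(A)$ is carried by $E$, then $\varphi c$ and $\psi c$ are carried by $F(E)$.
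\item If $N$ is a power of $2$, then $\psi^Nc=c+\varphi^Nc$ in $\M(F^N(A))$.
\item Let $T:\M(A)\to\M(B)$ be a composition of $\varphi$, $\psi$, and maps induced by inclusions. Then $T$ is the transpose of a map between locally constant functions, so that $(Tc)(K)=\langle c,\ x\mapsto(T\delta_x)(K)\rangle$. In particular, if every $T\delta_x$ is carried by $E$, then so is every $Tc$.
\end{itemize}

The first lemma on these operators says that $\varphi$ produces a jump inside $C$, while $\psi$ produces one outside.

\begin{lem}\label{lem:jump}
Let $A\subseteq X$ be closed, and let $c\in\M(A)$.
\begin{enumerate}
\item[(1)] If $c$ is carried by $C$, then $\varphi c\in\M(F^2(A))$ is carried by $J_2(A)$.
\item[(2)] In any case $\varphi\psi c\in\M(F^3(A))$ is carried by $J_3(A)$.
\item[(3)] If $N$ is a power of $2$ and $J_3^N(X)=\emptyset$, then $\varphi^{2N}c=\varphi^Nc$ in $\M(F^{3N}(A))$.
\end{enumerate}
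\end{lem}

\begin{proof}
\emph{Statement (1).} Since $c$ is the image of a charge on $A\cap C$, it is enough to consider $c=\delta_x$ with $x\in A\cap C$. If $f(x)\subseteq J(x)$, then $\varphi\delta_x$ is carried by $J(A)$. Otherwise, by (Bdr), a connected subset of $F(A)$ contains $x$ and some $y\in J(x)$. Then $\delta_x=\delta_y$ in $\M(F(A))$, and so $\varphi\delta_x=\varphi\delta_y$ in $\M(F^2(A))$. The last charge is carried by $FJ(A)\subseteq J_2(A)$.

\medskip
\emph{Statement (2).} Again let $c=\delta_x$. If $x\in C$, apply $\psi$ to the conclusion of statement (1).

If $x\notin C$, let $K$ be clopen in $F(A)$ and disjoint from $J(A)$. By (Out) and \eqref{eq:nofix} we have $f(x)\cap K\subseteq\{x\}$ and $\mu_x(K)=\delta_x(K)$. Hence $\psi\delta_x$ is carried by $J(A)$, and $\varphi\psi\delta_x$ is carried by $FJ(A)\subseteq J_3(A)$.

\medskip
\emph{Statement (3).} Apply statement (2) successively to the sets $A$, $J_3(A)$, $J_3^2(A),\ldots$ We find that $(\varphi\psi)^mc\in\M(F^{3m}(A))$ is the image of a charge on $J_3^m(A)$. For $m=N$ this set is empty. Therefore
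$$0=\varphi^N\psi^Nc=\varphi^Nc+\varphi^{2N}c\quad\text{in }\M(F^{3N}(A)).\qedhere$$
\end{proof}

The next lemma uses the fact that sliding ends in $C$.

\begin{lem}\label{lem:cut}
Let $A$ and $E$ be closed, and let $c\in\M(A)$ be carried by $C$ and also by $E$.

Then, as an element of $\M(F(A))$, the charge $c$ is carried by $C\cap(E\cup J(A))$.
\end{lem}

\begin{proof}
Let $K$ be clopen in $F(A)$ and disjoint from $C\cap(E\cup J(A))$. If $K$ contained a point $x\in A\cap\partial C$, then by \eqref{eq:bdr} it would contain a point of $C\cap J(x)$, which is impossible. So $K\cap A$ misses $\partial C$. It is therefore the disjoint union of the sets $K\cap A\cap C$ and $(K\cap A)\setminus C$, which are both clopen in $A$. The first is disjoint from $E$ and the second from $C$, so $c$ vanishes on both.
\end{proof}

The last lemma takes the place of the statement about saddles in the introduction.

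\begin{lem}\label{lem:absorb}
Let $A'\subseteq A$ be closed, and let $w\in\M(A')$ be a charge which vanishes in $\M(A)$. Let $B$ be a closed set which contains $F(A')\cup J(A)$.

Then $\psi w\in\M(B)$ is carried by $C$.
\end{lem}

\begin{proof}
Let $K$ be clopen in $B$ and disjoint from $C$. By (Out) and (In),
\begin{equation}\label{eq:values}
f(x)\subseteq\{x\}\cup B\cup C\qquad\text{for every }x\in A.
\end{equation}
The set $K$ is clopen in $\{x\}\cup B\cup C$. Hence we can define
$$\kappa(x):=\mathbf{1}_K(x)+\mu_x(K)\in\z_2$$
for every $x\in A$, and not only for $x\in A'$. We claim that $\kappa$ is locally constant on $A$. The claim proves the lemma, because $w$ vanishes in $\M(A)$ and so
$$(\psi w)(K)=\langle w,\kappa|_{A'}\rangle=\langle w,\kappa\rangle=0.$$

Let $x_0\in A\setminus K$. Choose an open $V\supseteq K$ whose closure misses the compact set $(B\setminus K)\cup C\cup\{x_0\}$. For $x\in A\setminus\overline V$, inclusion \eqref{eq:values} gives $f(x)\cap\partial V=\emptyset$ and $f(x)\cap V=f(x)\cap K$. So $\kappa(x)=\mu_x(V)$, which is constant near $x_0$ by (W2).

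Now let $x_0\in A\cap K$, so that $x_0\notin C$. By \eqref{eq:nofix}, the point $x_0$ has an open neighborhood $O$, disjoint from $C$, such that $J(x)\cap\overline O=\emptyset$ for every $x\in O$. Choose an open $V\supseteq K$ whose closure misses $B\setminus K$, and set $V':=V\setminus\overline O$.

For $x\in A\cap O$, assumption (Out) says that $f(x)$ consists of the point $x$, with weight $1$, and of a subset of $J(x)\subseteq B\setminus\overline O$. It follows that $f(x)\cap\partial V'=\emptyset$ and that
$$\kappa(x)=\mu_x(K\cap J(x))=\mu_x(V').$$
This is again constant near $x_0$ by (W2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:weights}}

\paragraph{Statement (1)}
Let $\mu_x$ be the only charge of mass $1$ on $f(x)$. If $f(x)$ misses $\partial V$, then it is contained in $V$ or in $X\setminus\overline V$. By upper semicontinuity, both conditions are open in $x$.

\paragraph{Statement (2)}
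The zero set $Z$ of $h$ is compact, so $f$ is closed. By the excision and additivity properties of the degree \cite[Chapter~1]{deimling}, each $\mu_x$ is a well defined charge of mass $1$.

Let $V$ be open, and let $f(x_0)\cap\partial V=\emptyset$. The zeros of $h(x_0,\cdot)$ split into two compact sets, where $u\in V$ and $u\notin\overline V$ respectively. Choose disjoint open neighborhoods $O',O''\subseteq\Omega$ of these two sets. The points $(x,z)\in Z$ such that
$$\text{either }z\in O'\text{ and }u(x,z)\in V,\qquad\text{or }z\in O''\text{ and }u(x,z)\notin\overline V,$$
form an open subset of $Z$. Its complement is compact and has no point over $x_0$, hence none over a neighborhood of $x_0$. In this neighborhood $\mu_x(V)$ is the parity of $\deg(h(x,\cdot),O',0)$. This is constant near $x_0$, because the degree is stable under small uniform perturbations. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

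We may assume \eqref{eq:nofix}. If $J_3^m(X)\neq\emptyset$ for all $m$, we conclude by Lemma~\ref{lem:compact}. Otherwise we fix a power $N$ of $2$ such that $J_3^N(X)=\emptyset$.

Let us call a closed set $A$ \emph{loaded} if there is a charge $c\in\M(A)$ of mass $1$, carried by $C$, such that
$$\varphi^Nc=c\quad\text{in }\M(F^N(A)).$$

A loaded set is nonempty. The space $X$ is loaded: we can take $c=\delta_x$ with $x\in C$, because $X$ is connected and so has only one charge of mass $1$. We claim that
\begin{equation}\label{eq:claim}
\text{if $A$ is loaded, then $B:=J_{5N+2}(A)$ is loaded.}
\end{equation}
Given the claim, all the sets $J_{5N+2}^m(X)$ are loaded, and Lemma~\ref{lem:compact} completes the proof.

So let $A$ be loaded, with charge $c$, and set $D:=J_{N+2}(A)$. Note that
\begin{equation}\label{eq:incl}
D\subseteq F^{N+2}(A),\qquad F^{4N}(D)\subseteq B,\qquad JF^{3N+1}(A)\subseteq B.
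\end{equation}

\emph{Step 1.} We find $c'\in\M(D)$, carried by $C$, such that $c'=c$ in $\M(F^{N+2}(A))$.

By statement (1) of Lemma~\ref{lem:jump}, the charge $\varphi^Nc\in\M(F^{N+1}(A))$ is carried by $F^{N-1}J_2(A)\subseteq J_{N+1}(A)$. This charge is equal to $c$, so it is also carried by $C$. By Lemma~\ref{lem:cut}, in $\M(F^{N+2}(A))$ it is carried by
$$C\cap\bigl(J_{N+1}(A)\cup JF^{N+1}(A)\bigr)\subseteq C\cap D.$$
It is therefore the image of a charge on $C\cap D$, which gives $c'$. In particular $c'$ has mass $1$.

\medskip
\emph{Step 2.} We show that $c'':=\varphi^{2N}c'\in\M(B)$ is carried by $C$.

We have $\psi^Nc=c+\varphi^Nc=0$ in $\M(F^N(A))$, and $2N-1\geq N$. Together with Step 1, this shows that
$$w:=\psi^{2N-1}c'\in\M(F^{2N-1}(D))$$
vanishes in $\M(F^{3N+1}(A))$. By \eqref{eq:incl}, Lemma~\ref{lem:absorb} applies to the sets $F^{2N-1}(D)\subseteq F^{3N+1}(A)$ and $B$. It shows that $\psi^{2N}c'=\psi w\in\M(B)$ is carried by $C$. Since $2N$ is a power of $2$,
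$$c''=c'+\psi^{2N}c',$$
and both terms are carried by $C$.

\medskip
\emph{Step 3.} We show that $\varphi^Nc''=c''$ in $\M(F^N(B))$.

By statement (3) of Lemma~\ref{lem:jump}, we have $\varphi^{2N}c'=\varphi^Nc'$ in $\M(F^{3N}(D))$. Applying $\varphi^N$, we obtain $\varphi^{3N}c'=\varphi^{2N}c'$ in $\M(F^{4N}(D))$. This is the required equality, because $F^{4N}(D)\subseteq B\subseteq F^N(B)$.

\medskip
Since $c''$ has mass $1$, Steps 2 and 3 prove \eqref{eq:claim}. \qed

\subsection{Proof of Theorem~\ref{thm:homotopy}}

Let $J:=g$, let
$$f:=g\cup\{(x,x):x\in\overline{X\setminus C}\}\cup\{(x,\Phi(x,t)):x\in\partial C,\ t\in[0,1]\},$$
and let $F:=f\cup\Delta$. The value $f(x)$ is $\{x\}$ outside $C$ and $g(x)$ in the interior of $C$. On $\partial C$ it is the union of $g(x)$ and a path which meets $g(x)$. So $f$ is a weighted map by statement (1) of Proposition~\ref{prop:weights}.

Assumptions (Out) and (In) are immediate. A point $x\in C$ with $f(x)\not\subseteq J(x)$ lies in $\partial C$, and it slides back along $\Phi(x,\cdot)$. We apply Theorem~\ref{thm:main} and delete the idle steps which are not jumps. The orbit stays in $C$, because no further jump could follow a point outside $C$. \qed

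\subsection{Proof of Theorem~\ref{thm:euclid} and Corollary~\ref{cor:simon}}

\paragraph{Construction of the data}
Write $H=(a,b)$, and extend $a$ and $b$ by the identity outside $C$. By (E1) they are continuous on $\R^n$. By (E2) and compactness, there is $\delta\in(0,\omega]$ such that for every $z\in C$
\begin{equation}\label{eq:short}
|a(z)-b(z)|<\delta\quad\Longrightarrow\quad\dist(a(z),\partial C)<\rho\ \text{ and }\ \dist(b(z),\partial C)<\rho.
\end{equation}

Let $C':=\{x:\dist(x,C)\leq\rho\}$. Let $X$ be a closed ball such that $C'\subseteq X$ and $G\subseteq X\times X$, and let $\Omega$ be an open ball containing $X$. We set
$$h(x,z):=a(z)-x,\qquad u(x,z):=b(z).$$
Since $a$ is the identity on $\partial\Omega$, each $h(x,\cdot)$ has degree $1$. By statement (2) of Proposition~\ref{prop:weights}, $f(x):=b(a^{-1}(x))$ is a weighted map on $X$. Its value at $x$ consists of the points $b(z)$ with $z\in C$ and $a(z)=x$, and of the point $x$ itself if $x\notin C$.

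Finally, let $F:=G\cup\Delta$ and $J:=\{(x,y)\in G:|x-y|\geq\delta\}$. Then \eqref{eq:data} holds.

\paragraph{The assumptions}
We verify them with $C'$ in place of $C$.

Let $x\notin C'$. By \eqref{eq:short}, every $z\in C$ with $a(z)=x$ gives $b(z)\in J(x)$. The only other zero of $h(x,\cdot)$ is $z=x$. Near this point $a$ is the identity, so its local degree is $1$. This proves (Out).

Let $x\in C'$ and $y\in f(x)\setminus J(x)$. Then either $y=x\notin C$, or $(x,y)=H(z)$ with $z$ as in \eqref{eq:short}. In both cases $y\in C'$ and $\dist(x,\partial C)\leq\rho$. The first fact is (In). The second one, together with (E3), gives (Bdr).

Theorem~\ref{thm:main} now provides an orbit of $F$. After deleting its idle steps we are left with the required orbit of $G$. \qed

\paragraph{The corollary}
In Problem~\ref{pbm:simon}, conditions (E1) and (E2) hold for every $\rho>0$. Take any $\rho\in(0,\omega]$, and let $\dist(x,\partial C)\leq\rho$. Choose a point of $\partial C$ nearest to $x$, and a polytope $C_i$ which contains it. Then $\dist(x,\partial C\cap C_i)\leq\rho$, and the corresponding segment ends at a point $y$ with
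$$\dist(y,C)\leq\dist(y,C_i)\leq\dist(x,C_i)\leq\rho.$$
So (E3) holds. The first $m$ steps of the orbit given by Theorem~\ref{thm:euclid} have total length at least $\delta\lfloor m/L\rfloor$. \qed

\section{Examples}\label{sec:examples}

The first example satisfies the assumptions of Theorem~\ref{thm:euclid}. Each of the next three weakens one assumption and loses the conclusion.

\begin{ex}\label{ex:base}
Let $C:=[0,1]$, let $g(x):=\min\{6x,5-4x\}$, and let $H(x):=(x,g(x))$. Then $g$ fixes $0$ and $1$, and $g(x)>x$ in between. Let
$$\Lambda:=[-1/4,1/4]\cup[3/4,5/4].$$
Let $G$ consist of $H(C)$ and of the pairs $(x,y)$ such that $x\in\Lambda$ and $y$ lies in the segment from $x$ to $1/2$.

Conditions (E1)--(E3) hold with $\rho=\omega=1/4$. Orbits which use only $g$, or only the segments, are monotone. An orbit of unbounded variation must combine the two, as in $15/16\to5/4\to15/16\to\cdots$
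\end{ex}

\begin{ex}
Connectedness cannot be dropped from (E3). In Example~\ref{ex:base}, replace each segment by its two endpoints. The only successor of $1/2$ is $3$, which has no successor. So an infinite orbit avoids $1/2$. It is then nondecreasing, and its variation is finite.
\end{ex}

\begin{ex}
Condition (E3) is needed also outside $C$. In Example~\ref{ex:base}, keep the segments only for $x\in\Lambda\cap C$. An infinite orbit must now stay in $C$, and $g$ maps $[1/2,1)$ outside $C$. So the orbit is nondecreasing as long as it lies in $[0,1/2)$. If it reaches $[1/2,1]$, it stays there and is nonincreasing. Its variation is finite.
\end{ex}

\begin{ex}
In place of (E1), it is not enough that every point of $C$ has a distant successor. In Example~\ref{ex:base}, replace $H(C)$ by $C\times\{3\}$. An infinite orbit can use only the segments, so it is monotone.
\end{ex}

The last example shows that the conclusion cannot be improved to the existence of a periodic orbit.

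\begin{ex}\label{ex:annulus}
In polar coordinates, let $C$ be the annulus $1\leq r\leq3$. Let $s(r):=(r-1)(3-r)$, and let $H(C)$ be the graph of
$$(r,\theta)\mapsto\left(r+\tfrac12s(r)(2-r),\ \theta+s(r)\right).$$
From each point within distance $1/4$ of $\partial C$, let $G$ also allow the radial segment which ends on the circle $r=2$.

Conditions (E1)--(E3) hold with $\rho=\omega=1/4$. Off the circle $r=2$, every step which is not idle strictly decreases $|r-2|$. On this circle the only step is the rotation by one radian. Hence every periodic orbit is constant.
\end{ex}

\section{Quitting games and iterations}\label{sec:games}

Simon~\cite{simon12} proved that a positive answer to his question implies the existence of approximate equilibria in every quitting game whose players are normal, that is, receive at least their min-max payoff by quitting alone. Corollary~\ref{cor:simon} supplies that answer. His reduction constructs the map $H$ by means of a structure theorem for equilibria. We show here that Theorem~\ref{thm:main} applies to the underlying dynamics directly, with no such construction and no condition on the payoffs.

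\paragraph{The one-shot games}
There are $d$ players, and a payoff vector $r(S)\in X:=[-1,1]^d$ for every nonempty set $S$ of players. Let $v_i:=r_i(\{i\})$. In the one-shot game with continuation $x\in X$, player $i$ quits with probability $p_i$, independently of the others. The payoff is $r(S)$ if the set $S$ of those who quit is nonempty, and it is $x$ otherwise.

Let $u(x,p)\in X$ be the expected payoff, and let $q(p)$ be the probability that somebody quits. Let $g_i(x,p)$ be the payoff of player $i$ for quitting minus her payoff for continuing, when the others play according to $p$. In the maximum norm we have
\begin{equation}\label{eq:game}
\|u(x,p)-x\|\leq2q(p),\qquad|g_i(x,p)-(v_i-x_i)|\leq4q(p).
\end{equation}

We say that $p$ is \emph{$\ep$-perfect at $x$} if, for every $i$,
$$p_i>0\ \Longrightarrow\ g_i(x,p)\geq-\ep,\qquad\qquad p_i<1\ \Longrightarrow\ g_i(x,p)\leq\ep.$$
This is a closed condition on $(x,p)$, and for $\ep=0$ it defines the Nash equilibria. We consider the closed relation
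$$F_{\ep,\eta}(x):=\{u(x,p):p\text{ is $\ep$-perfect at }x,\ q(p)\geq\eta\}.$$
This is the type of map introduced in~\cite{SV} and discussed in \cite[Section~5]{GS}, except that we do not fix the ratio between $\ep$ and $\eta$. It may have no fixed point, and its values may be empty on an open set.

\begin{thm}\label{thm:game}
For all payoffs $r$ and every $\ep>0$ there is $\eta>0$ such that $F_{\ep,\eta}$ has an infinite orbit.
\end{thm}

\begin{proof}
Let $\delta:=\min\{\ep/9,1/2\}$, and set
$$F:=F_{8\delta,0}\cup\Delta,\qquad J:=F_{8\delta,\delta},\qquad C:=\{x\in X:x_i\leq v_i+6\delta\text{ for some }i\}.$$

\emph{Step 1: the weighted map.} Let $\pi:\R^d\to[0,1]^d$ be the nearest point projection, and let
$$h(x,z):=z-\pi\bigl(\pi(z)+g(x,\pi(z))\bigr).$$
The zeros of $h(x,\cdot)$ are exactly the Nash equilibria at $x$. Its degree on $(-1,2)^d$ is $1$, because $z-h(x,z)$ always lies in $[0,1]^d$. By Proposition~\ref{prop:weights}, the map $f:=F_{0,0}$ which assigns to $x$ its equilibrium payoffs is a weighted map.

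\medskip
\emph{Step 2: the assumptions.} Let $p$ be a Nash equilibrium at $x$ with $q(p)<\delta$. From \eqref{eq:game} we obtain
\begin{itemize}
\item[(a)] $x_j\geq v_j-4\delta$ for every $j$, since $p_j<1$;
\item[(b)] if $p_i>0$, then $x_i\leq v_i+4\delta$ and $u_i(x,p)\leq v_i+6\delta$.
\end{itemize}

If $x\notin C$, then by (b) the only equilibrium with $q(p)<\delta$ is $p=0$, whose payoff is $x$. Near $z=0$ we have $h(x,z)=z$, so the local degree there is $1$. This proves (Out).

If $x\in C$, then either $p=0$ or (b) applies. In both cases $u(x,p)\in C$, which proves (In).

Finally, let $x\in C$ and $f(x)\not\subseteq J(x)$. Then some equilibrium has $q(p)<\delta$, so (a) holds. Choose $i$ with $x_i\leq v_i+6\delta$, and let player $i$ alone quit, with probability $t\in[0,\delta]$. Then $g_i=v_i-x_i\geq-6\delta$, and $g_j\leq8\delta$ for every $j$ by (a) and \eqref{eq:game}. So these profiles are $8\delta$-perfect at $x$. Their payoffs $(1-t)x+t\,r(\{i\})$ form a segment which starts at $x$ and ends in $J(x)$. It lies in $C$, since its $i$-th coordinate stays at most $v_i+6\delta$. This proves (Bdr).

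\medskip
\emph{Step 3: removal of the smallest steps.} Theorem~\ref{thm:main} gives a sequence $x^{k+1}=u(x^k,p^k)$, where each $p^k$ is either $0$ or $8\delta$-perfect at $x^k$. Among any $L$ consecutive indices there is one with $q(p^k)\geq\delta$.

Let $\eta:=\delta^2/(4L)$ and $y^0:=x^0$. We set $y^{k+1}:=u(y^k,p^k)$ if $q(p^k)\geq\eta$, and $y^{k+1}:=y^k$ otherwise. The error $e_k:=\|x^k-y^k\|$ is multiplied by $1-q(p^k)$ in the first case, and grows by at most $2\eta$ in the second. Hence
$$e_{k+L}\leq(1-\delta)e_k+2L\eta.$$
Since $e_0=0$, it follows that $e_k\leq2L\eta/\delta+2L\eta\leq\delta$ for every $k$. Each $g_i$ is $1$-Lipschitz in $x$, so every profile with $q(p^k)\geq\eta$ is $9\delta$-perfect at $y^k$. Deleting the other steps, we obtain an infinite orbit of $F_{\ep,\eta}$.
\end{proof}

\section{Open problems}\label{sec:open}

Our results need a connected set of successors at boundary points. They therefore do not settle \cite[Open Problem 6.1]{GS} for the orbits of a single-valued function. Three further questions arise from the proofs.

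In Theorem~\ref{thm:game} the smallest steps could be removed, thanks to the tolerance $\ep$ and to a contraction property. Neither is available in Theorem~\ref{thm:euclid}.

\begin{open}
Under the assumptions of Theorem~\ref{thm:euclid}, is there an infinite orbit all of whose steps are longer than some $\delta>0$?
\end{open}

The proof of Theorem~\ref{thm:main} gives $L=6$ or $L=10N+4$, where $N$ depends on the data.

\begin{open}
Does Theorem~\ref{thm:main} hold with a universal constant $L$?
\end{open}

Finally, the set $C$ of Example~\ref{ex:annulus} is not contractible.

\begin{open}
Under all the assumptions of Problem~\ref{pbm:simon}, does $G$ have a nonconstant periodic orbit?
\end{open}

\begin{thebibliography}{99}

\bibitem{AKRS} \textsc{G.\ Ashkenazi-Golan, I.\ Krasikov, C.\ Rainer, E.\ Solan}; Absorption paths and equilibria in quitting games. arXiv:2012.04369.

\bibitem{aubin} \textsc{J.-P.\ Aubin}; \emph{Viability Theory}. Birkh\"auser, Boston, 1991.

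\bibitem{hybrid} \textsc{J.-P.\ Aubin, J.\ Lygeros, M.\ Quincampoix, S.\ Sastry, N.\ Seube}; Impulse differential inclusions: a viability approach to hybrid systems. \emph{IEEE Trans.\ Automat.\ Control} \textbf{47} (2002), 2--20.

\bibitem{CP} \textsc{G.\ Conti, J.\ Pejsachowicz}; Fixed point theorems for multivalued weighted maps. \emph{Ann.\ Mat.\ Pura Appl.} \textbf{126} (1980), 319--341.

\bibitem{darbo} \textsc{G.\ Darbo}; Teoria dell'omologia in una categoria di mappe plurivalenti ponderate. \emph{Rend.\ Sem.\ Mat.\ Univ.\ Padova} \textbf{28} (1958), 188--220.

\bibitem{deimling} \textsc{K.\ Deimling}; \emph{Nonlinear Functional Analysis}. Springer, Berlin, 1985.

\bibitem{EH} \textsc{H.\ Edelsbrunner, J.\ Harer}; \emph{Computational Topology: An Introduction}. American Mathematical Society, Providence, 2010.

\bibitem{GS} \textsc{M.\ Gobbino, R.\ S.\ Simon}; How many times can a function be iterated? arXiv:0901.3230.

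\bibitem{mcgehee} \textsc{R.\ McGehee}; Attractors for closed relations on compact Hausdorff spaces. \emph{Indiana Univ.\ Math.\ J.} \textbf{41} (1992), 1165--1209.

\bibitem{neyman} \textsc{A.\ Neyman}; Lim-average equilibrium in stochastic games. arXiv:2612.15000.

\bibitem{simon01} \textsc{R.\ S.\ Simon}; A topological solution to quitting games. \emph{Mathematica Gottingensis} 2001, no.~3.

\bibitem{simon07} \textsc{R.\ S.\ Simon}; The structure of non-zero-sum stochastic games. \emph{Adv.\ in Appl.\ Math.} \textbf{38} (2007), 1--26.

\bibitem{simon12} \textsc{R.\ S.\ Simon}; A topological approach to quitting games. \emph{Math.\ Oper.\ Res.} \textbf{37} (2012), 180--195.

\bibitem{SST} \textsc{R.\ S.\ Simon, E.\ Solan, G.\ Tomkowicz}; Multiplayer stopping games with a conditionally atomless filtration. arXiv:2611.07184.

\bibitem{SS} \textsc{E.\ Solan, O.\ N.\ Solan}; Quitting games and linear complementarity problems. \emph{Math.\ Oper.\ Res.} \textbf{45} (2020), 434--454.

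\bibitem{SV} \textsc{E.\ Solan, N.\ Vieille}; Quitting games. \emph{Math.\ Oper.\ Res.} \textbf{26} (2001), 265--285.

\end{thebibliography}

\end{document}
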